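\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\WR}{\mathcal{WR}}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\bdy}{\partial}
\newcommand{\incl}{\hookrightarrow}
\DeclareMathOperator{\Int}{int}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\title{Shrinking Rings and Wickets to Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brendle and Hatcher that the configurations of $n$ unlinked Euclidean circles in $\R^3$ carry the full homotopy type of the space of smooth $n$-component trivial links. The proof also covers their version for arcs and loops in upper half-space. The idea is to enlarge both the round and the smooth space by letting components shrink to points. Each enlarged space is equivalent to the part of it where at least one component is a point, and this permits an induction on the number of components. The Smale conjecture is needed only for a single loop or arc.
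\end{abstract}

\maketitle

\section{Introduction}

One form of the Smale conjecture, proved by Hatcher in [H1], says that the space of smooth unknots in $\R^3$ is homotopy equivalent to its subspace of Euclidean circles, or {\it rings}. This paper is about the corresponding statement for several components. Write $\LL_n$ for the space of smooth $n$-component trivial links in $\R^3$, and $\RR_n$ for the space of configurations of $n$ disjoint rings in which any two have linking number zero. Freedman and Skora [FS] showed that such a configuration is a trivial link, so that $\RR_n\subset\LL_n$. Our aim is a simpler proof of the following result of Brendle and Hatcher [BH]:

\begin{main}\label{one}
For every $n$, the inclusion $\RR_n\incl\LL_n$ is a homotopy equivalence.
\end{main}

\p{Wickets.} A {\it wicket\/} is a semicircle in upper half-space $\R^3_+$ meeting the boundary plane orthogonally at its endpoints. Let $\WR_{m,n}$ be the space of configurations of $m$ wickets and $n$ rings in $\R^3_+$, all disjoint, with the rings missing the boundary plane, which are {\it pairwise unlinked}: all linking numbers vanish when the wickets are completed to circles. For two wickets this is no restriction, since reflection in the boundary plane reverses the orientations of both circles and of $\R^3$. Let $\AL_{m,n}$ be the space of smooth trivial links of $m$ arcs and $n$ loops in $\R^3_+$. The same argument gives the general form of the theorem, [BH, Theorem~4.1]:

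\begin{main}\label{two}
For all $m$ and $n$, the inclusion $\WR_{m,n}\incl\AL_{m,n}$ is a homotopy equivalence.
\end{main}

\noindent In particular the wicket space $\W_m=\WR_{m,0}$ is equivalent to the arc space $\A_m=\AL_{m,0}$.

\p{Components of size zero.} We write each component of a link as $c+rK$, with a position $c$, a size $r$, and a shape $K$, and then allow $r=0$. This enlarges the smooth and round spaces, with components labeled, to spaces $X$ and $Y$ of the same homotopy types. Let $\bdy X$ and $\bdy Y$ be the subspaces where some size is zero, and consider the inclusions
$$
\begin{array}{ccc}
\bdy Y&\longrightarrow&\bdy X\\
\downarrow&&\downarrow\\
Y&\longrightarrow&X
\end{array}
$$
The left map is an equivalence because rings can be shrunk simultaneously until the smallest becomes a point (Section~\ref{round}). The right map is an equivalence because, locally in any family of smooth links, one component can be enclosed in a ball and contracted there, and an innermost disk argument keeps these contractions from interfering with each other (Section~\ref{smooth}). The top map is an equivalence by induction, since forgetting a point is a fibration (Section~\ref{induction}). Hence the bottom map is an equivalence.

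\p{Comparison with the original proof.} The only earlier proof we know is the one in [BH]. It begins with a complexity reduction theorem, in which shrinking rings are kept from vanishing and are pushed out of each other's way by ambient isotopies, using one induction over sizes and another over a triangulation of the parameter disk. Next, parametrized surgery on moving systems of spheres and disks extends round separating systems from the boundary of the parameter disk to its interior. Finally the Smale conjecture is applied simplex by simplex, first to make these systems round and then to make the links round.

Here rings are allowed to vanish, so a single formula takes the place of complexity reduction. Surgery is done one curve at a time on finitely many fixed surfaces, with no condition at the boundary of the parameter disk. The two rounding steps are not needed, nor is any triangulation. What we add is the definition of $X$ and $Y$ and an application of the gluing lemma for homotopy equivalences. The Smale conjecture enters only as the statement for one loop or one arc. This much is unavoidable, as the case $n=1$ of Theorem~\ref{one} is equivalent to it.

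\p{Sources of the ideas.} The shrinking of rings is that of [FS, Lemma~3.2], and our verification of it is a Euclidean version of their argument with hemispheres in four dimensions. At the end of Section~4 of [BH] it is used to make the smallest ring point-sized, for parallel rings of unequal sizes. Separating systems also come from [BH]. Step~1 in Section~\ref{smooth} is a form of the surgery argument for contractibility of sphere complexes [H2], as adapted to actual surfaces rather than isotopy classes in [K], [MN], [BB1], and [BBS]. The closest of these is the work of Boyd and Bregman [BB1], who model the embedding space of a split link by a semi-simplicial space of separating systems. Remembering the shape of something that has collapsed to a point is familiar from compactifications of point configuration spaces, as in [AS]. Our contribution is to combine these ideas in the reduction to $\bdy X$ and $\bdy Y$. Apart from the standard results listed in the next section, we prove everything we use.

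\section{Components of Size Zero.}\label{zero}

To treat both theorems at once, let $M$ be either $\R^3$ or $\R^3_+$. A {\it link\/} in $M$ is a finite disjoint union of smooth loops in $\Int M$ and smooth arcs meeting $\bdy M$ transversely and exactly in their endpoints. It is {\it trivial\/} if it is isotopic to a union of rings and wickets lying in disjoint round balls concentric with them. Links are unparametrized, and spaces of links have the $C^\infty$ topology. Spheres in $M$ will be smooth and lie in $\Int M$, and disks in $M$, unless they are subdisks of another surface, will be smooth and meet $\bdy M$ transversely and exactly in their boundaries. For Theorem~\ref{one} alone, the reader can ignore arcs, wickets, and disks with boundary in $\bdy M$.

\p{Quoted results.} We use the following three groups of facts.

\smallskip\noindent
(A) {\it The Smale conjecture.} The inclusion $\RR_1\incl\LL_1$ is a homotopy equivalence, and the space of unknotted arcs in a $3$-ball with given endpoints is contractible. See statements (15) and (6) in the Appendix of [H1], and also [BB2, Section~2]. By the second statement, the fibration sending an arc in $\A_1$ to its pair of endpoints has contractible fibers. It restricts to a homeomorphism on $\W_1$, so $\W_1\incl\A_1$ is a homotopy equivalence too.

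\smallskip\noindent
(B) {\it Alexander's theorem and isotopy extension.} Any one sphere or disk in $M$ can be carried to a round sphere or hemisphere by a diffeomorphism of $\R^3$ preserving $M$; this is the usual consequence of Alexander's theorem [H3, Theorem~1.1]. The links near a given link $L$ are the images of $L$ under diffeomorphisms of $M$ depending continuously on the link [C], [P1].

\smallskip\noindent
(C) {\it General topology.} Spaces of links are metrizable Fr\'echet manifolds, with charts given by sections of normal bundles, so they are absolute neighborhood retracts (ANRs) [P2]. Locally finite polyhedra are ANRs, as are finite products and open subsets of ANRs. A weak homotopy equivalence of ANRs is a homotopy equivalence, and a closed inclusion of ANRs is a cofibration [FP]. The gluing lemma [B, 7.5.7] therefore takes this form: if $Z=Z_1\cup Z_2$ and $Z'=Z'_1\cup Z'_2$ are unions of two closed ANRs meeting in an ANR, then a map $Z\to Z'$ that restricts to homotopy equivalences $Z_1\to Z_1'$, $Z_2\to Z_2'$, and $Z_1\cap Z_2\to Z_1'\cap Z_2'$ is a homotopy equivalence.

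\smallskip
In particular, an inclusion of ANRs $Z_0\incl Z$ is a homotopy equivalence if each map $(D^k,\bdy D^k)\to(Z,Z_0)$, $k\ge0$, can be deformed through maps of pairs into $Z_0$.

\p{The enlarged spaces.} Fix labels $1,\dots,N$, each designated as a loop label or an arc label, with no arc labels if $M=\R^3$. Define a convex set of positions $M_i$ and a space of shapes $\K_i$ by
$$
(M_i,\K_i)=(\Int M,\LL_1)\ \text{ for a loop label,}\qquad
(M_i,\K_i)=(\bdy M,\A_1)\ \text{ for an arc label.}
$$
Let $\OO_i\subset\K_i$ consist of the rings or wickets of radius $1$ centered at the origin. It is a deformation retract of $\RR_1$ or $\W_1$, so $\OO_i\incl\K_i$ is a homotopy equivalence by (A).

For a point $x=(c_i,r_i,K_i)_{i=1}^N$ of the product
$$
\prod_{i=1}^N\bigl(M_i\times[0,\infty)\times\K_i\bigr)
$$
we call the sets $L_i=c_i+r_iK_i$ the {\it components\/} of $x$ and the numbers $r_i$ their {\it sizes}. A component of size zero is the point $c_i$, although $x$ still records its shape $K_i$. We define two subspaces of the product.

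\begin{itemize}
\item[$X$:] The components are disjoint, and those of positive size form a trivial link in $M$.
\item[$Y$:] Each $K_i$ lies in $\OO_i$, the components are disjoint, and those of positive size form a link in $M$ which is pairwise unlinked.
\end{itemize}

The space $X$ is open in the product. Indeed, a small perturbation moves the components of positive size by isotopy, and turns each point component into a point or an unknotted loop or arc in a small ball or half-ball missing all other components. Adding such a loop or arc to a trivial link gives a trivial link. Similarly $Y$ is open in the product with $\OO_i$ in place of $\K_i$.

For a set of labels $I$, define the {\it face\/} $X_I\subset X$ by the equations $r_i=0$ for $i\in I$, and let $X_I^\circ\subset X_I$ be the subspace where all the other sizes are positive. Thus $X_\varnothing=X$ and $X_I\cap X_{I'}=X_{I\cup I'}$. Let $\bdy X$ be the union of the faces with $I\ne\varnothing$. Define $Y_I$, $Y_I^\circ$, and $\bdy Y$ in the same way. Any union of faces of $X$ is an open subset of the product of $\prod_i(M_i\times\K_i)$ with a union of faces of $[0,\infty)^N$, so it is an ANR. The same holds for $Y$.

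\begin{lem}\label{interior}
The inclusions $X_I^\circ\incl X_I$ and $Y_I^\circ\incl Y_I$ are homotopy equivalences.
\end{lem}

\begin{proof}
Given a map $(D^k,\bdy D^k)\to(X_I,X_I^\circ)$, add $u\varepsilon$ to each $r_j$ with $j\notin I$, for $0\le u\le1$. Since $X$ is open and $D^k$ is compact, this stays in $X_I$ for small $\varepsilon>0$. It is a deformation through maps of pairs ending in $X_I^\circ$. The argument for $Y$ is identical.
\end{proof}

\section{Shrinking Round Configurations.}\label{round}

\begin{prop}\label{roundprop}
For $N\ge1$ the space $Y$ deformation retracts onto $\bdy Y$. Moreover $Y\subset X$.
\end{prop}

\begin{proof}
Keep the positions and shapes fixed, put $\rho=\min_i r_i$, and replace each $r_i$ by
$$
\sqrt{r_i^2-u\rho^2},\qquad 0\le u\le 1.
$$
This is stationary on $\bdy Y$, and at $u=1$ some size is zero. We have to check that it stays in $Y$ when $\rho>0$. Complete the wickets to circles. Each circle shrinks within the flat disk it bounds, so rings stay in $\Int M$, and linking numbers cannot change as long as the circles stay disjoint. Thus only disjointness is in question.

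Suppose that two of the original circles, say $C_1$ and $C_2$, have shrunk at a time $u>0$ to circles or points with a point $p$ in common. Then $p$ lies in the planes of both circles, and $r_i^2-|p-c_i|^2=u\rho^2>0$ for $i=1,2$. Choose a line through $p$ lying in both planes, and identify it isometrically with $\R$ so that $p=0$. It meets $C_i$ in two points $-a_i<0<b_i$, and the intersecting chords theorem gives
$$
a_1b_1=u\rho^2=a_2b_2 .
$$
Since $C_1$ and $C_2$ are disjoint we may assume $a_1<a_2$, and then $b_2<b_1$. So the point $-a_2$ of $C_2$ lies outside the flat disk bounded by $C_1$, and the point $b_2$ lies inside it. If the two planes coincide, this forces $C_2$ to meet $C_1$. If they differ, $C_2$ crosses the plane of $C_1$ transversely and at these two points only, so the linking number is $\pm1$. Both are excluded.

To see that $Y\subset X$, that is, that pairwise unlinked configurations are trivial links, we use induction on $N$. The inductive hypothesis gives $\bdy Y\subset X$. As $X$ is open, the shrinking path from any point of $Y-\bdy Y$ lies in $X$ for $u$ near $1$. For $u<1$ this path is an isotopy of links, so its initial point lies in $X$ as well.
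\end{proof}

\section{Shrinking Smooth Configurations.}\label{smooth}

\begin{prop}\label{smoothprop}
For $N\ge1$ the inclusion $\bdy X\incl X$ is a homotopy equivalence.
\end{prop}

A sphere or disk $T$ divides $M$ into two pieces, one of which has compact closure. We call this closure the {\it ball\/} $B(T)$. Balls have the following nesting property:

\smallskip
\begin{itemize}
\item[$(*)$] If $T'$ is disjoint from $T$ and meets $B(T)$, then $B(T')\subset B(T)-T$, so $B(T')$ has smaller volume than $B(T)$.
\end{itemize}
\smallskip

\noindent This holds because the closure of $M-B(T)$ is connected, unbounded, and disjoint from $T'$. We say that $T$ {\it isolates\/} the $i$th component of $x\in X$ if $T$ is disjoint from all the components, and $B(T)$ contains $L_i$ and no other. The first observation is that an isolated component can be contracted.

\begin{lem}\label{contract}
Fix $T$ and $i$, and let $V\subset X$ be the open set where $T$ isolates the $i$th component. There is a homotopy $h_s\colon V\to V$, $0\le s\le1$, such that $h_1$ is the identity, $h_s$ changes only the triple $(c_i,r_i,K_i)$, and $h_s$ multiplies $r_i$ by $s$.
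\end{lem}

\begin{proof}
We may assume $V\neq\varnothing$, so that there is a point $p$ of $M_i$ in $B(T)-T$. If $T$ is a round sphere or hemisphere, let $h_s$ act by
$$
(c_i,r_i,K_i)\longmapsto\bigl(p+s(c_i-p),\ sr_i,\ K_i\bigr).
$$
This replaces $L_i$ by $p+s(L_i-p)$, which stays in the convex set $B(T)-T$, and in $\Int M$ if $i$ is a loop label. The link formed by the components of positive size changes by isotopy for $s>0$ and passes to a sublink at $s=0$, so it remains trivial.

By (B), the general case follows by conjugation once we know that a diffeomorphism $\phi$ of $\R^3$ preserving $M$ induces a homeomorphism of $X$ that preserves sizes and takes each component $L_j$ to $\phi(L_j)$. Define
$$
\phi_{c,r}(v)=\int_0^1D\phi(c+\theta rv)\,v\,d\theta=
\begin{cases}
\bigl(\phi(c+rv)-\phi(c)\bigr)/r&\text{if }r>0,\\
D\phi(c)\,v&\text{if }r=0.
\end{cases}
$$
This is a diffeomorphism of $\R^3$ depending smoothly on $(c,r)$, and it preserves $\R^3_+$ when $c\in\bdy M$. Applying $(c,r,K)\mapsto(\phi(c),r,\phi_{c,r}(K))$ to each triple gives the required homeomorphism, whose inverse is the map induced by $\phi^{-1}$.
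\end{proof}

\begin{proof}[Proof of Proposition~\ref{smoothprop}]
If $N=1$ we can simply let $r_1$ decrease to $0$, so assume $N\ge2$. Let $x_t$, $t\in D^k$, be a family in $X$, with components $L_i(t)$. We will deform the family into $\bdy X$ without ever increasing a size. Configurations in $\bdy X$ then stay in $\bdy X$, so this will prove the proposition.

A {\it system\/} is a finite disjoint union $S$ of spheres and disks in $M$, called its members. It {\it separates\/} $x\in X$ if it misses all the components of $x$ and any two of these lie on opposite sides of some member. Every $x$ is separated by some system: enclose the components of the trivial link in disjoint balls whose frontiers avoid the point components, and add a very small sphere or hemisphere around each point component. A system that separates $x$ also separates all nearby configurations.

A {\it patch\/} is a pair $(C,S)$ consisting of a compact set $C\subset D^k$ and a single system $S$ that separates $x_t$ for all $t\in C$. By compactness, $D^k$ is covered by the sets $C$ of finitely many patches. Call a finite collection of patches $(C_a,S_a)$ {\it compatible\/} if $S_a\cap S_b=\varnothing$ whenever $a\ne b$ and $C_a\cap C_b\ne\varnothing$.

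\smallskip\noindent
{\bf Step 1: Covering $D^k$ by compatible patches.} It suffices to show that, given a compatible collection $(C_a,S_a)$ and one more patch $(C,\Sigma)$, there is a compatible collection covering $C\cup\bigcup_aC_a$. Perturb $\Sigma$ to be transverse to every $S_a$, with their boundaries transverse in $\bdy M$. Call an index $a$ {\it active\/} if $C_a$ meets $C$. We use induction on the total number of curves, circles and arcs, in the intersections $S_a\cap\Sigma$ for active $a$. If there are none, we add $(C,\Sigma)$ to the collection and are done.

Otherwise, each of these curves cuts off at least one subdisk of $\Sigma$, bounded either by the curve alone or by the curve and an arc of $\bdy\Sigma$. Among all these subdisks choose one of least area, say $\Delta$, cut off by $\gamma\subset S_a\cap\Sigma$. Any of the curves that is disjoint from $\gamma$ is disjoint from $\Delta$, since otherwise it would lie in $\Delta$ and cut off a smaller subdisk. Hence $\Delta\cap S_a=\gamma$, and by compatibility $\Delta\cap S_b=\varnothing$ for every active $b\ne a$ such that $C_b$ meets $C_a$.

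Choose a compact neighborhood $Q$ of $C$ in $D^k$, so small that $(Q,\Sigma)$ is a patch and $Q$ misses $C_b$ for all inactive $b$. Split $C_a$ into the compact sets
$$
C'=C_a\cap Q\qquad\text{and}\qquad C''=C_a-\Int Q,
$$
the interior being taken in $D^k$. Then $S_a\cup\Delta$ is disjoint from the compact set $Z$ formed by all the $L_i(t)$ with $t\in C'$ and all the $S_b$ with $b\ne a$ and $C_b\cap C'\ne\varnothing$. Push $S_a$ slightly off itself, moving the member containing $\gamma$ toward $\Delta$, and surger this parallel copy along the part of $\Delta$ that it cuts off. Doing this close enough to $S_a\cup\Delta$, we obtain a system $S'$ which is disjoint from $S_a$ and from $Z$, and which meets $\Sigma$ transversely in one curve fewer than $S_a$ does.

The system $S'$ separates $x_t$ for $t\in C'$. Indeed, the surgery replaces one member $T$ by two members $T'$ and $T''$, and $T'\cup T''$ is homologous to $T$ mod~$2$, relative to $\bdy M$, in the complement of $Z$. So a generic path from $L_i(t)$ to $L_j(t)$ that crosses $T$ an odd number of times also crosses $T'$ or $T''$ an odd number of times.

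Now replace $(C_a,S_a)$ by the two patches $(C',S')$ and $(C'',S_a)$. The new collection is compatible and covers the same set. Since $C''$ misses $C$, the number of curves being counted has dropped by one. This completes the induction.

\smallskip\noindent
{\bf Step 2: Isolating single components.} If a system separates $x$, then one of its members isolates a component of $x$. To see this, note that since $N\ge2$ some member has a component in its ball, and choose such a member $T$ with $B(T)$ of least volume. If $B(T)$ contained two components, a member $T'$ separating them would be different from $T$ and would meet $B(T)$. Its ball would contain one of the two, and would have smaller volume by $(*)$.

For each patch $(C,S)$ from Step~1, each member $T$ of $S$, and each label $i$, consider the set of $t\in C$ for which $T$ isolates $L_i(t)$. It is open and closed in $C$, hence compact, and we have just seen that these sets cover $D^k$. For a given patch and member, the sets for different labels are disjoint. Enlarge all these compact sets to open sets, so slightly that no new pair of them intersects and the isolation conditions still hold. After reindexing, we have a finite open cover $U_1,\dots,U_q$ of $D^k$, spheres or disks $T_1,\dots,T_q$, and labels $i_1,\dots,i_q$ such that:

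\smallskip
\begin{itemize}
\item[(1)] $T_a$ isolates $L_{i_a}(t)$ for all $t\in U_a$.
\item[(2)] $T_a\cap T_b=\varnothing$ whenever $a\ne b$ and $U_a\cap U_b\ne\varnothing$.
\end{itemize}
\smallskip

\noindent We choose the numbering so that the volumes of the balls $B(T_a)$ are nondecreasing.

\smallskip\noindent
{\bf Step 3: Contracting, smallest ball first.} Choose continuous functions $\lambda_a\colon D^k\to[0,1]$ with support in $U_a$ such that at each $t$ at least one of them equals $1$. We perform $q$ deformations in succession, writing $x_t$ for the current family each time. At stage $a$, let $h_s$ be the homotopy of Lemma~\ref{contract} for $T_a$ and $i_a$, and deform $x_t$ through
$$
h_{1-u\lambda_a(t)}(x_t),\qquad 0\le u\le1,
$$
for $t\in U_a$, leaving it fixed for $t\notin U_a$.

For this to be defined, condition (1) for each index $b$ must survive all stages $a<b$. Stage $a$ only moves one component within $B(T_a)$, and only for $t\in U_a$. If $U_a$ meets $U_b$, then $T_b$ is disjoint from $T_a$ by (2), and hence from all of $B(T_a)$ by $(*)$ and the choice of numbering. So for $t\in U_b$ no component touches or crosses $T_b$ during stage $a$, as required.

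No size increases at any stage, and stage $a$ makes $r_{i_a}$ zero wherever $\lambda_a=1$. The final family therefore lies in $\bdy X$.
\end{proof}

\section{Induction on the Number of Components.}\label{induction}

For a set of labels $J$, let $\LL(J)$ be the space of trivial links in $M$ with components labeled by $J$, each a loop or an arc according to its label. Let $\RR(J)$ be the corresponding space of pairwise unlinked rings and wickets. It is contained in $\LL(J)$ by Proposition~\ref{roundprop}.

\begin{lem}\label{faces}
Let $J$ be the complement of $I$ in $\{1,\dots,N\}$. If $\RR(J)\incl\LL(J)$ is a homotopy equivalence, then so is $Y_I\incl X_I$. For $I=\varnothing$ the converse also holds.
\end{lem}

\begin{proof}
By Lemma~\ref{interior} we may consider $Y_I^\circ\incl X_I^\circ$ instead. Let $E$ be the space of links $L\in\LL(J)$ together with distinct points $c_i\in M_i-L$ for $i\in I$. The projection $E\to\LL(J)$ is a fiber bundle by isotopy extension. Let $E'$ be its restriction to $\RR(J)$. For $j\in J$ the shape $K_j$ can be recovered as $(L_j-c_j)/r_j$, so there is a homeomorphism
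$$
X_I^\circ\ \cong\ E\times\prod_{i\in I}\K_i\times\prod_{j\in J}\bigl(M_j\times(0,\infty)\bigr).
$$
The last product is convex, so the projection that forgets it is a homotopy equivalence. Since a ring or wicket determines its center and radius, this projection takes $Y_I^\circ$ homeomorphically onto $E'\times\prod_{i\in I}\OO_i$. Thus $Y_I\incl X_I$ is a homotopy equivalence exactly when
$$
E'\times\prod_{i\in I}\OO_i\ \incl\ E\times\prod_{i\in I}\K_i
$$
is one. For $I=\varnothing$ this map is just $\RR(J)\incl\LL(J)$. In general, if $\RR(J)\incl\LL(J)$ is an equivalence then so is $E'\incl E$, by the exact sequences of homotopy groups of the two bundles, and each $\OO_i\incl\K_i$ is an equivalence by (A).
\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
We show by induction on $N$ that $\RR(J)\incl\LL(J)$ is a homotopy equivalence for $J=\{1,\dots,N\}$, however the labels are divided into loop and arc labels. For $N=0$ both spaces are points, so let $N\ge1$.

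By the inductive hypothesis and Lemma~\ref{faces}, $Y_I\incl X_I$ is a homotopy equivalence for every nonempty $I$. It follows that
$$
Y_{I_1}\cup\dots\cup Y_{I_l}\ \incl\ X_{I_1}\cup\dots\cup X_{I_l}
$$
is a homotopy equivalence for any nonempty sets $I_1,\dots,I_l$. This is the gluing lemma together with induction on $l$, since the last face meets the union of the others in the union of the $l-1$ faces indexed by $I_1\cup I_l,\dots,I_{l-1}\cup I_l$. In particular $\bdy Y\incl\bdy X$ is a homotopy equivalence. By Propositions \ref{roundprop} and \ref{smoothprop} so is $Y\incl X$, and the case $I=\varnothing$ of Lemma~\ref{faces} completes the induction.

It remains to forget the labels. The finite group permuting loop labels among themselves and arc labels among themselves acts freely on $\RR(J)$ and $\LL(J)$, so the quotient maps are covering maps with the same fiber. Their exact sequences of homotopy groups show that the inclusion of quotients is a weak equivalence, hence a homotopy equivalence by (C). This inclusion is $\RR_n\incl\LL_n$ when $M=\R^3$, and $\WR_{m,n}\incl\AL_{m,n}$ when $M=\R^3_+$.
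\end{proof}

\section{References}

\begin{list}{}{\setlength{\leftmargin}{42pt}\setlength{\labelwidth}{36pt}\setlength{\labelsep}{6pt}\setlength{\itemsep}{2pt}}

\item[{[AS]}] S.~Axelrod and I.\,M.~Singer, Chern--Simons perturbation theory II, {\em J.\ Diff.\ Geom.}\ 39 (1994), 173--213.

\item[{[BB1]}] R.~Boyd and C.~Bregman, Embedding spaces of split links, arXiv:2207.00619.

\item[{[BB2]}] R.~Boyd and C.~Bregman, The embedding space of a Hopf link, arXiv:2504.21806.

\item[{[BBS]}] R.~Boyd, C.~Bregman, and J.~Steinebrunner, Moduli spaces of 3-manifolds with boundary are finite, arXiv:2404.12748.

\item[{[BH]}] T.\,E.~Brendle and A.~Hatcher, Configuration spaces of rings and wickets, {\em Comment.\ Math.\ Helv.}\ 88 (2013), 131--162. arXiv:0805.4354.

\item[{[B]}] R.~Brown, {\em Topology and Groupoids}, BookSurge, 2006.

\item[{[C]}] J.~Cerf, Topologie de certains espaces de plongements, {\em Bull.\ Soc.\ Math.\ France} 89 (1961), 227--380.

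\item[{[FS]}] M.~Freedman and R.~Skora, Strange actions of groups on spheres, {\em J.\ Diff.\ Geom.}\ 25 (1987), 75--98.

\item[{[FP]}] R.~Fritsch and R.\,A.~Piccinini, {\em Cellular Structures in Topology}, Cambridge University Press, 1990.

\item[{[H1]}] A.~Hatcher, A proof of the Smale conjecture, {\em Ann.\ of Math.}\ 117 (1983), 553--607.

\item[{[H2]}] A.~Hatcher, Homological stability for automorphism groups of free groups, {\em Comment.\ Math.\ Helv.}\ 70 (1995), 39--62.

\item[{[H3]}] A.~Hatcher, {\em Notes on Basic 3-Manifold Topology}, available from the author's web page.

\item[{[K]}] A.~Kupers, Homological stability for unlinked circles in a 3-manifold, arXiv:1310.8580.

\item[{[MN]}] K.~Mann and S.~Nariman, Dynamical and cohomological obstructions to extending group actions, arXiv:1905.11637.

\item[{[P1]}] R.\,S.~Palais, Local triviality of the restriction map for embeddings, {\em Comment.\ Math.\ Helv.}\ 34 (1960), 305--312.

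\item[{[P2]}] R.\,S.~Palais, Homotopy theory of infinite dimensional manifolds, {\em Topology} 5 (1966), 1--16.

\end{list}

\end{document}
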